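\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\allowdisplaybreaks

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ch}{{\mathsf c}}
\newcommand{\sh}{{\mathsf s}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newenvironment{roster}
 {\begin{enumerate}[font=\upshape,label=\Alph*.]}{\end{enumerate}}

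\begin{document}

\title[The periodic initial value problem for the ncILW equation]
{On the periodic initial value problem for the non-chiral intermediate long wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the initial value problem for the non-chiral intermediate long wave (ncILW) equation of Berntson, Langmann, and Lenells with arbitrary real, periodic, square-integrable data. Specifically, we: (a) turn the known Lax pair into a family of Toeplitz operators on a Hardy space, (b) construct a coercive conservation law, which shows that the $L^2$ norm changes by at most a constant independent of the data and of time, (c) prove that orbits are precompact and that all Sobolev norms of smooth solutions stay bounded, (d) find breather solutions, which show that the constant in (b) is asymptotically optimal for large depth, (e) express the solution at any time by an explicit operator formula in the initial data.
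\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equation is commonly called integrable once a Lax pair, multi-soliton solutions, and infinitely many conservation laws have been found. These structures do not by themselves say what happens to general initial data. For the Benjamin--Ono (BO) equation on the circle, the answer came only decades later, with the action-angle variables of G\'erard and Kappeler \cite{GK} and with G\'erard's formula for the solution in terms of the initial Lax operator \cite{Gerard}. Such formulas are known for a small number of equations; see \cite{GGM} for a review.

This paper concerns the non-chiral intermediate long wave (ncILW) equation, which Berntson, Langmann, and Lenells derived as a model for the two interacting edges of a quantum Hall system \cite{BLL0}. It reads
\begin{equation}\label{ncilw}
\begin{split}
&u_t+2uu_x+Tu_{xx}+\tilde Tv_{xx}=0,\\
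&v_t-2vv_x-Tv_{xx}-\tilde Tu_{xx}=0.
\end{split}
\end{equation}
We take $u$ and $v$ real and periodic in $x$, and we scale the period to $2\pi$. The operators $T$ and $\tilde T$ are convolutions with Weierstrass $\zeta$-functions and depend on a depth parameter $\delta>0$. We only need their action on Fourier modes:
\begin{equation}\label{TT}
Te^{\ii nx}=\ii\coth(n\delta)e^{\ii nx},\qquad
\tilde Te^{\ii nx}=\ii\csch(n\delta)e^{\ii nx},\qquad n\neq0.
\end{equation}

The same authors found a Lax pair, a Hirota form, a B\"acklund transformation, and infinitely many conservation laws for \eqref{ncilw}, on the line in \cite{BLL1} and in the periodic case in \cite{BLL2}, where the elliptic multi-solitons of \cite{BLL0} are also rederived. Later work extended such structures to spin versions of the equation \cite{BKL,BLLspin}. It was suggested in \cite{BLL1} that the Lax pair should lead to a solution of the initial value problem. To our knowledge this has not been carried out, and it has not been known whether solutions stay bounded. The difficulty with boundedness is that the quadratic conserved quantity is $\int(u^2-v^2)\,\dd x$, which allows $u$ and $v$ to grow together.

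We settle both questions in the periodic case. Let $\hat u_n,\hat v_n$ be the Fourier coefficients of $u,v$. The means $\hat u_0,\hat v_0$ are conserved, and we measure the rest of the solution by
\begin{equation}\label{Ndef}
N(t)\coloneqq\Big(\sum_{n\neq0}|\hat u_n(t)|^2+|\hat v_n(t)|^2\Big)^{1/2}.
\end{equation}
An energy estimate bounds $N(t)$ only by an exponential in $t$. Our first main result (Theorem~\ref{boundth}) is that, for data of any size,
\begin{equation}\label{mainbound}
\sup_{t\in\R}|N(t)-N(0)|\leq c_\delta\coloneqq
\frac{4}{\sqrt{1-e^{-\delta}}}\sum_{k=0}^\infty\frac1{\sqrt{e^{(2k+1)\delta}-1}}.
\end{equation}
Uniform bounds on higher Sobolev norms and precompactness of orbits then follow from a second family of conservation laws. As $\delta\to\infty$ we have $c_\delta\sim4e^{-\delta/2}$, and exact solutions show that both the rate and the factor $4$ are optimal. Our second main result (Theorem~\ref{formulath}) gives $(u(t),v(t))$, for all real $L^2$ data, in terms of the inverse of one linear operator. This operator is built from the initial data, and $t$ enters it only as a parameter.

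The closest analytic results concern the standard, one-component ILW equation. It is globally well-posed on the circle in $L^2$ \cite{CLOP} and in $H^s$ for $s>-1/2$ \cite{GL}, it obeys uniform-in-time bounds \cite{HKV}, and its direct scattering problem on the line is treated in \cite{PW}. The proofs in \cite{CLOP,GL} view ILW as a perturbation of BO. They can probably be adapted to give well-posedness for \eqref{ncilw}, also below $L^2$, which we do not consider. However, that approach gives neither time-independent bounds nor a solution formula, and the bounds of \cite{HKV} rest on a semibounded Lax operator, whereas the Lax operators of \eqref{ncilw} are unbounded in both directions.

Our proofs use the dependence of the Lax operator on a spectral parameter $\nu$ which lives on an elliptic curve, as in Krichever's Lax matrix for the elliptic Calogero--Moser system \cite{Krichever}. For $\nu<0$ the operator is self-adjoint. For $\nu>0$ it is symmetric with respect to an indefinite form, and \eqref{mainbound} comes from an invariant subspace on which this form is nonnegative. The solution formula follows G\'erard's idea \cite{Gerard} of commuting the Lax pair with the shift operator. Here the shift also changes $\nu$, so his resolvent is replaced by the inverse of a difference operator in $\nu$.

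Section~\ref{laxsec} sets up the Lax operators. Section~\ref{conssec} constructs the conservation laws and proves the uniform bounds. The breathers are given in Section~\ref{breathersec}, and the solution formula in Section~\ref{ivpsec}. Appendix~\ref{app} contains the standard facts about local solutions and linear propagators that we need.

Throughout, $q\coloneqq e^{-\delta}$, $D\coloneqq-\ii\partial_x$, and $L^2$ norms and inner products use the measure $\dd x/2\pi$. Constants $C$ may depend on $\delta$.

\section{Lax pair}\label{laxsec}

We view a pair $g=(g^0,g^1)$ of complex $2\pi$-periodic functions as a function on the two boundary lines of the strip $0<\im z<\delta$. Products, complex conjugation, and $D$ act componentwise, and $\|g\|$ is the norm in $L^2\times L^2$. Let
\[
\cH^s\coloneqq\{g\in H^s\times H^s:\hat g^1_n=q^n\hat g^0_n\text{ for all }n\},\qquad\cH\coloneqq\cH^0 .
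\]
Thus $\cH$ is the Hardy space of periodic analytic functions in the strip. It has the orthogonal basis $e_n\coloneqq(e^{\ii nx},q^ne^{\ii nx})$, $n\in\Z$. The shift $S$ is multiplication by $e_1$; it satisfies $\|S\|\leq1$ and $\|S^{-1}\|\leq1/q$.

For $\nu\neq0$, let $\cN_\nu$ be the space of smooth pairs with $\hat g^0_n=\nu q^n\hat g^1_n$ for all $n$. Convolving Fourier coefficients, we see that
\begin{equation}\label{algebra}
\cH^\infty\cdot\cH^\infty\subset\cH^\infty,\qquad
\cN_1\cdot\cN_\nu\subset\cN_\nu.
\end{equation}
For $\nu\in\Omega\coloneqq\C\setminus(\{0\}\cup q^{2\Z})$, the projection onto $\cH$ which annihilates $\cN_\nu$ is
\begin{equation}\label{Pi}
\Pi_\nu g\coloneqq\sum_{n\in\Z}\theta_n(\hat g_n^0-\nu q^n\hat g^1_n)e_n,\qquad
\theta_n\coloneqq\frac1{1-\nu q^{2n}} .
\end{equation}
This is a Fourier multiplier with a bounded $2\times2$ symbol, and $\Pi_{-1}$ is the orthogonal projection. The symbol of $\Pi_\nu-\Pi_{-1}$ is $O(q^{|n|})$, locally uniformly in $\nu$. Only the mode $n=0$ is singular at $\nu=1$, so $D\Pi_\nu$ is analytic there.

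We combine the unknowns into the real pair $w\coloneqq(-u,v)$ and set
\begin{equation}\label{Vdef}
V\coloneqq2D\Pi_\nu w\big|_{\nu=1}=\sum_{n\neq0}2ny_ne_n,\quad
y_n\coloneqq-\tau_n(\hat u_n+q^n\hat v_n),\quad\tau_n\coloneqq\frac1{1-q^{2n}} .
\end{equation}
Note that $\tau_{-n}=1-\tau_n=-q^{2n}\tau_n$ and that $2Dw-V\in\cN_1$. Since $2\tau_n=1+\coth n\delta$ and $2q^n\tau_n=\csch n\delta$, we have
\begin{equation}\label{VDw}
V-Dw=(Tu_x+\tilde Tv_x,\;Tv_x+\tilde Tu_x).
\end{equation}
Hence \eqref{ncilw} is the single equation
\begin{equation}\label{weq}
w_t=\ii D(w^2+V-Dw).
\end{equation}

For a pair $g$, let $W_gf\coloneqq\Pi_\nu(gf)$ be the Toeplitz operator on $\cH$ with symbol $g$. Explicitly,
\begin{equation}\label{Wg}
W_ge_k=\sum_{j\in\Z}\theta_j(\hat g^0_{j-k}-\nu q^{j+k}\hat g^1_{j-k})e_j .
\end{equation}
We have $[D,W_g]=W_{Dg}$, and $W_V$ is multiplication by $V$. With $W\coloneqq W_w$, we define
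\begin{equation}\label{LP}
L(\nu)\coloneqq D+W,\qquad P(\nu)\coloneqq\ii(D^2+2DW-V).
\end{equation}
The operator $P(\nu)$ is analytic at $\nu=1$, whereas $L(\nu)$ has a simple pole there. By \eqref{Pi} and \eqref{Vdef},
\begin{equation}\label{nu1}
P(1)e_0=0,\qquad\Res_{\nu=1}L(\nu)f=\ell(f)e_0,\qquad
\ell(f)\coloneqq\int_0^{2\pi}(uf^0+vf^1)\frac{\dd x}{2\pi}.
\end{equation}
For real $\nu$ we also use the Hermitian form $\langle f,g\rangle_\nu\coloneqq\langle f^0,g^0\rangle-\nu\langle f^1,g^1\rangle$.

\begin{theorem}[Lax pair on the Hardy space]\label{laxth}
Let $u(x,t),v(x,t)$ be smooth, real, and periodic, and let $\nu\in\Omega$. The following statements hold on $\cH^\infty$.
\begin{roster}
\item The pair $(u,v)$ solves \eqref{ncilw} if and only if $L_t=[P,L]$.
\item If $\nu$ is real, then $L$ is symmetric and $P$ is skew-symmetric for $\langle\cdot,\cdot\rangle_\nu$.
\item $P(\nu)S=S\big(P(q^2\nu)+\ii(2L(q^2\nu)+1)\big)$.
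\end{roster}
\end{theorem}

\begin{proof}
A. Expanding the commutator and using $[D,W_g]=W_{Dg}$, we find
\[
-\ii[P,L]=W_{D(V-Dw)}+2W_{Dw}W-[V,W].
\]
For $f\in\cH^\infty$, write $Wf=wf-g$ with $g\in\cN_\nu$. Then
\[
(2W_{Dw}W-[V,W])f=\Pi_\nu\big(2w(Dw)f\big)-\Pi_\nu\big((2Dw-V)g\big),
\]
and the last term vanishes by \eqref{algebra}. So $[P,L]$ is the Toeplitz operator whose symbol is the right-hand side of \eqref{weq}. By \eqref{Wg}, a Toeplitz operator determines its symbol.

B. The spaces $\cH$ and $\cN_\nu$ are orthogonal for $\langle\cdot,\cdot\rangle_\nu$, so the adjoint of $W_g$ is $W_{\bar g}$. Hence $L$ is symmetric, and $-\ii P$ differs from its adjoint by $W_{2Dw-V+\bar V}$. This symbol is zero because $V-Dw$ is real by \eqref{VDw} and $Dw$ is imaginary.

C. From \eqref{Pi} we get $\Pi_\nu S=S\Pi_{q^2\nu}$. Also $DS=S(D+1)$, so $L(\nu)S=S(L(q^2\nu)+1)$. The claim follows by inserting these relations into $P=\ii(2DL-D^2-V)$.
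\end{proof}

\begin{remark}
The equation $Lf=\mu f$ means that $(D+w-\mu)f\in\cN_\nu$. Up to complex conjugation, this is the $x$-part of the Lax pair of \cite{BLL2}, with the eigenfunction eliminated in one of its two strips. The form of $P$ is modeled on the BO Lax pair in \cite{KLV}.
\end{remark}

For a smooth solution on an open interval containing $0$, we let $U(t,\nu)$ be the propagator defined by $U_t=P(\nu)U$ and $U(0,\nu)=1$. Its properties are listed in Proposition~\ref{Uprop}.

\section{Conservation laws}\label{conssec}

We construct two kinds of conserved quantities, in Propositions~\ref{Eprop} and~\ref{Iprop}. Together they give the following theorem.

\begin{theorem}[Uniform bounds for the periodic ncILW equation]\label{boundth}
For all smooth, real, periodic initial data, \eqref{ncilw} has a unique smooth solution for all $t\in\R$. Moreover:
\begin{roster}
\item The estimate \eqref{mainbound} holds.
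\item For each $s\in\{\frac12,\frac32,\frac52,\dots\}$, $\sup_{t\in\R}\|w(t)\|_{H^s}$ is bounded in terms of $s$, $\delta$, and $\|w(0)\|_{H^s}$.
\item If a set of smooth data is precompact in $L^2\times L^2$, then so is the union of their orbits.
\end{roster}
\end{theorem}

We prove A and B on the maximal interval of existence. Global existence then follows from B and Proposition~\ref{localprop}.

\subsection{Proof of Theorem \ref{boundth}A}
In this subsection $\nu=q$. For $f=\sum_jf_je_j$ we have
\[
\langle f,f\rangle_q=\sum_{j\in\Z}(1-q^{2j+1})|f_j|^2 .
\]
Set $\alpha_j\coloneqq|1-q^{2j+1}|^{-1/2}$, and give $\cH$ the equivalent Hilbert norm in which the vectors $\alpha_je_j$ are orthonormal. Let $\cH_+$ and $\cH_-$ be the closed spans of the $e_j$ with $j\geq0$ and $j<0$. Then $\langle f,f\rangle_q=\|f_+\|^2-\|f_-\|^2$.

We write operators in block form; for instance, $L_{+-}=W_{+-}$ maps $\cH_-$ to $\cH_+$. In the off-diagonal blocks $|j-k|=|j|+|k|$. The matrix entries of $L_{\pm\mp}$ and $P_{\pm\mp}$ therefore \emph{decay rapidly}, by which we mean faster than any power of $|j|+|k|$, locally uniformly in $t$.

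\begin{lemma}\label{tracelemma}
The trace norm of $L_{+-}$ is at most $c_\delta N/4$.
\end{lemma}

\begin{proof}
Since $q^{j+1/2}\alpha_j=\alpha_{-1-j}$, formula \eqref{Wg} shows that the entries of $L_{+-}$ in the orthonormal basis are
\[
-\alpha_j\alpha_k\hat u_{j-k}-\alpha_{-1-j}\alpha_{-1-k}\hat v_{j-k},\qquad j\geq0>k .
\]
The trace norm of a matrix is at most the sum of the norms of its columns, and likewise of its rows. We use columns for the first term and rows for the second. As $\alpha_j\leq\alpha_0$ for $j\geq0$, we obtain the bound
\[
\alpha_0\sum_{k<0}\alpha_k\bigg[\Big(\sum_{n\geq1}|\hat u_n|^2\Big)^{1/2}+\Big(\sum_{n\geq1}|\hat v_n|^2\Big)^{1/2}\bigg].
\]
The prefactor is $c_\delta/4$. The bracket is at most $N$ because $u$ and $v$ are real.
\end{proof}

The next lemma provides a maximal nonnegative invariant subspace of $L$. The existence of such subspaces is a classical theme, going back to Pontryagin, Krein, and Langer; see \cite{Shkalikov}. We use only the finite-dimensional case of Pontryagin's theorem \cite{Pontryagin,GLR}: \emph{a matrix which is symmetric for a nondegenerate Hermitian form of signature $(n,n)$ has an $n$-dimensional invariant subspace on which the form is nonnegative.}

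\begin{lemma}\label{Klemma}
There are operators $K(t):\cH_+\to\cH_-$ with $\|K(t)\|\leq1$ and rapidly decaying entries such that, entrywise,
\begin{align}
0&=L_{-+}+L_{--}K-KL_{++}-KL_{+-}K,\label{riccatiL}\\
K_t&=P_{-+}+P_{--}K-KP_{++}-KP_{+-}K.\label{riccatiP}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: decay.} Equation \eqref{riccatiL} says that
\begin{equation}\label{riccati2}
(j-k)K_{jk}=(KW_{++}-W_{--}K+KW_{+-}K-W_{-+})_{jk},\qquad j<0\leq k .
\end{equation}
Let $\mathcal B_r$ be the set of operators $X$ on $\cH$ for which the matrices $(j-k)^iX_{jk}$, $0\leq i\leq r$, define bounded operators. By the Leibniz rule for commutators with $D$, this is an algebra, and it contains the blocks of $W$. If a solution $K$ of \eqref{riccati2} lies in $\mathcal B_r$, it therefore lies in $\mathcal B_{r+1}$. So every contraction solving \eqref{riccatiL} has rapidly decaying entries, with constants controlled by Sobolev norms of $w$.

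\emph{Step 2: existence at $t=0$.} Apply Pontryagin's theorem to the compression of $L$ to the span of $e_{-n},\dots,e_{n-1}$. The resulting subspace is the graph of a contraction $K_n$, which we extend by zero to $\cH_+$. Its invariance means that \eqref{riccati2} holds for $-n\leq j<0\leq k<n$. A subsequence of $K_n$ converges in the weak operator topology to a contraction $K(0)$. Since $W_{+-}$ is compact, $W_{+-}K_ne_k$ converges in norm. Hence all terms of \eqref{riccati2} pass to the limit, including the quadratic one.

\emph{Step 3: transport.} A subspace is nonnegative exactly when it is the graph of a contraction defined on a subspace of $\cH_+$, and any such contraction extends to $\cH_+$. So the maximal nonnegative subspaces are the graphs of contractions $\cH_+\to\cH_-$. Let $M(0)$ be the graph of $K(0)$. Since $U(t)\coloneqq U(t,q)$ is bijective and preserves the form, $M(t)\coloneqq U(t)M(0)$ is the graph of a contraction $K(t)$.

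The operator $A(t)\coloneqq L_{++}+L_{+-}K(t)$ is a bounded perturbation of $D$. Fix $t$ and take $\lambda>0$ so large that $A(0)-\ii\lambda$ and $A(t)-\ii\lambda$ are bijections $\cH_+\cap\cH^1\to\cH_+$. At time $0$, Steps 1 and 2 give $L(1+K)=(1+K)A$ on $\cH_+\cap\cH^1$. Thus $L-\ii\lambda$ maps $M\cap\cH^1$ onto $M$ at time $0$, and by \eqref{intertwine} it does so at time $t$. Given $f\in\cH_+\cap\cH^1$, we can therefore find $g\in M(t)\cap\cH^1$ with
\[
(A(t)-\ii\lambda)f=\big((L-\ii\lambda)g\big)_+=(A(t)-\ii\lambda)g_+ .
\]
Hence $g=f+K(t)f$. The inclusion $Lg\in M(t)$ is \eqref{riccatiL} at time $t$, and Step 1 applies to $K(t)$.

\emph{Step 4: the time derivative.} The operator $R(t)g\coloneqq g_--K(t)g_+$ vanishes on $M(t)$. For smooth $f\in\cH_+$, the vector $g=f+K(t_0)f$ is smooth, and
\[
(K(t)-K(t_0))f=-R(t)g=R(t)\big(U(t)U(t_0)^{-1}-1\big)g .
\]
As $R(t)$ is uniformly bounded, this shows that $K$ and $R$ are strongly continuous. Dividing by $t-t_0$ and letting $t\to t_0$ gives $K_tf=RPg$, which is \eqref{riccatiP}.
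\end{proof}

\begin{proposition}[A coercive conservation law]\label{Eprop}
With $K$ as in Lemma~\ref{Klemma}, the quantity
\[
E\coloneqq N^2-4\tr(L_{+-}K)
\]
is independent of time.
\end{proposition}

\begin{proof}
The Lax equation gives
\[
(L_{+-})_t=P_{++}L_{+-}+P_{+-}L_{--}-L_{++}P_{+-}-L_{+-}P_{--}.
\]
The diagonal blocks have polynomially bounded entries, and all other factors have rapidly decaying entries. We may thus differentiate the trace termwise and permute factors cyclically. Using \eqref{riccatiP} and then \eqref{riccatiL}, we get
\begin{align}
\frac{\dd}{\dd t}\tr(L_{+-}K)
&=\tr(L_{+-}P_{-+})+\tr\big(P_{+-}(L_{--}K-KL_{++}-KL_{+-}K)\big)\nonumber\\
&=\tr(L_{+-}P_{-+}-P_{+-}L_{-+})
=\sum_{j\geq0>k}(W_{jk}P_{kj}-P_{jk}W_{kj}).\label{cocycle}
\end{align}
The operator $K$ has dropped out. What remains is the cocycle familiar from loop groups \cite{PS}, and we can compute it.

The products in \eqref{cocycle} do not change when basis vectors are rescaled, so we use the basis $e_j$. Put $n=j-k$ and $\rho_n\coloneqq\hat u_n+q^{-n}\hat v_n$. By \eqref{Vdef}, \eqref{Wg}, and \eqref{LP}, for all $j\neq k$,
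\[
W_{jk}-y_n=(\tau_n-\theta_j)\rho_n=-\tau_{-n}\frac{\theta_j}{\theta_k}\rho_n,\qquad
P_{jk}=2\ii(jW_{jk}-ny_n).
\]
Here we used $\theta_j^{-1}-\tau_n^{-1}=q^{2n}\theta_k^{-1}$. It follows that
\begin{align*}
W_{jk}P_{kj}-P_{jk}W_{kj}
&=2\ii n\big(y_ny_{-n}-(W_{jk}-y_n)(W_{kj}-y_{-n})\big)\\
&=2\ii n(y_ny_{-n}-\tau_n\tau_{-n}\rho_n\rho_{-n})\\
&=\ii n\csch(n\delta)(\hat v_n\hat u_{-n}-\hat u_n\hat v_{-n}),
\end{align*}
where the last step uses $\tau_n\tau_{-n}=-(q^{-n}-q^n)^{-2}$. Each $n\geq1$ occurs for $n$ pairs $(j,k)$, so
\begin{equation}\label{flux}
\frac{\dd}{\dd t}\tr(L_{+-}K)=\sum_{n\geq1}\ii n^2\csch(n\delta)(\hat v_n\hat u_{-n}-\hat u_n\hat v_{-n}).
\end{equation}

On the other hand, multiply the two equations \eqref{ncilw} by $u$ and $v$, respectively, and integrate. Only the terms with $\tilde T$ survive, and \eqref{TT} shows that $\frac12\frac{\dd}{\dd t}\|u\|^2$ and $\frac12\frac{\dd}{\dd t}\|v\|^2$ both equal the right-hand side of \eqref{flux}. Hence $\frac{\dd}{\dd t}N^2$ is four times \eqref{flux}.
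\end{proof}

Since $\|K\|\leq1$, Lemma~\ref{tracelemma} gives $|E-N(t)^2|\leq c_\delta N(t)$ for all $t$. Therefore
\[
|N(t)^2-N(0)^2|\leq c_\delta\big(N(t)+N(0)\big),
\]
which implies \eqref{mainbound}.\qed

\subsection{Proof of Theorem \ref{boundth}B}
We now take $\nu=-1$ and return to the original norm on $\cH$. Set
\[
a_n\coloneqq(1+q^{2n})^{-1/2},\quad b_n\coloneqq q^na_n,\quad
\varepsilon_n\coloneqq(a_n,b_n)e^{\ii nx},\quad
\varepsilon_n^\perp\coloneqq(b_n,-a_n)e^{\ii nx}.
\]
The $\varepsilon_n$ form an orthonormal basis of $\cH$, and $a_nb_n\leq q^{|n|}$. Let a prime denote $\partial_\nu$ at $\nu=-1$. Differentiating \eqref{Pi} gives
\begin{equation}\label{Wprime}
L'f=W'f=\sum_{k\in\Z}a_kb_k\langle f,w\varepsilon_k^\perp\rangle\varepsilon_k .
\end{equation}
The operator $L=L(-1)$ is self-adjoint with compact resolvent (Lemma~\ref{relbound}). If $h$ is a polynomially bounded function, then $\|h(L)L\varepsilon_k\|$ grows at most polynomially in $k$, so $h(L)LW'$ is of trace class.

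\begin{proposition}[Spectral conservation laws]\label{Iprop}
For every polynomially bounded function $h$, the quantity $I[h]\coloneqq\tr(h(L)LW')$ is independent of time.
\end{proposition}

\begin{proof}
At $t=0$, choose an orthonormal basis of eigenvectors of $L$; they are smooth. The unitary operator $U(t,-1)$ maps it to an eigenbasis at time $t$ with the same eigenvalues. Let $\phi(t)$ be one of these vectors. The $\nu$-derivative of the Lax equation is $W'_t=[P,W']+[P',L]$. Since $\phi_t=P\phi$ and $P$ is skew-symmetric,
\[
\frac{\dd}{\dd t}\langle W'\phi,\phi\rangle=\langle[P',L]\phi,\phi\rangle=0 .
\]
Computing the trace in this basis proves the claim.
\end{proof}

By part A, $\|w(t)\|\leq\|w(0)\|+c_\delta$. In the rest of this section, constants may depend on an upper bound for $\|w(0)\|$, but not on $t$. Put $\omega_n\coloneqq|\hat u_n|+|\hat v_n|$ and $\sigma_k\coloneqq a_k^2b_k^2=(2\cosh k\delta)^{-2}$. In the basis $\varepsilon_n$,
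\begin{equation}\label{entries}
\begin{split}
W_{jk}&=-a_ja_k\hat u_{j-k}+b_jb_k\hat v_{j-k},\\
W'_{kj}&=-a_kb_k(a_jb_k\hat u_{k-j}+b_ja_k\hat v_{k-j}).
\end{split}
\end{equation}
In particular, $|W_{jk}|\leq\omega_{j-k}$ and $|W'_{kj}|\leq q^{|k|}\omega_{j-k}$.

\begin{lemma}\label{quadlemma}
Let $h$ be odd, polynomially bounded, and nonnegative on $[0,\infty)$. Then
\[
\tr(h(D)LW')=\frac12\sum_{n,k}\sigma_k|h(n+k)|\big(|\hat u_n|^2+|\hat v_n|^2\big)
+O\Big(\sum_jq^{|j|}|h(j)|\Big).
\]
\end{lemma}

\begin{proof}
The term $\tr(h(D)DW')=-(\hat u_0+\hat v_0)\sum_kk\,h(k)\sigma_k$ belongs to the error. By \eqref{entries},
\[
W_{jk}W'_{kj}=\sigma_k\big(1_{j>0}|\hat u_{j-k}|^2-1_{j<0}|\hat v_{j-k}|^2\big)+O(q^{|j|}\omega_{j-k}^2).
\]
Multiply by $h(j)$, sum over $j$ and $k$, and symmetrize under $(j,k)\mapsto(-j,-k)$.
\end{proof}

Take $h(\mu)=\mu^{2s}$, where $2s$ is odd. The terms with $k=0$ show that the main sum in Lemma~\ref{quadlemma} is at least $\frac18\sum_n|n|^{2s}(|\hat u_n|^2+|\hat v_n|^2)$. It remains to estimate
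\[
I[h]-\tr(h(D)LW')=\tr\big(((D+W)^{2s}-D^{2s})(D+W)W'\big).
\]
Expand this into words. A word with $p\geq2$ factors $W$ or $W'$ has $d=2s+2-p$ factors $D$.

If $p=2$, the word is $D^iWD^{2s-i}W'$ with $i\leq2s-1$. Its trace is bounded by
\[
\sum_{j,k}|j|^i|k|^{2s-i}q^{|k|}\omega_{j-k}^2\leq C\|w\|_{H^{s-1/2}}^2\leq C\|w\|_{H^s}^{2-1/s}.
\]
If $p\geq3$, summing over the index which carries the factor $q^{|k|}$ bounds the trace by
\begin{equation}\label{multilinear}
C\sum_{n_1+\dots+n_p=0}\big(1+\max_i|n_i|\big)^d\,\omega_{n_1}\cdots\omega_{n_p}.
\end{equation}
The two largest $|n_i|$ are comparable, so \eqref{multilinear} is at most $C\|w\|^2_{H^{d/2}}\|\omega\|_{\ell^1}^{p-2}$. For $s\geq3/2$, interpolation with the $L^2$ bound gives $\|w\|^2_{H^{d/2}}\leq C\|w\|_{H^s}^{d/s}$ and $\|\omega\|_{\ell^1}\leq C\|w\|_{H^s}^{1/(2s)}$. The total exponent is $2-(p-2)/(2s)$. For $s=1/2$ we have $p=3$ and $d=0$, and the Young and H\"older inequalities bound \eqref{multilinear} by
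\[
C\|\omega\|_{\ell^{3/2}}^3\leq C\|w\|_{H^{1/4}}^3\leq C\|w\|_{H^{1/2}}^{3/2}.
\]

Altogether, $\|w(t)\|_{H^s}^2\leq C(1+|I[h]|+\|w(t)\|_{H^s}^\gamma)$ for some $\gamma<2$. The same estimates at $t=0$ give $|I[h]|\leq C(1+\|w(0)\|_{H^s}^2)$. This proves B.\qed

\subsection{Proof of Theorem \ref{boundth}C}
As in \cite{KLV,HKV}, we control high frequencies by a conserved quantity with a large parameter. For $\kappa\geq1$, let
\[
h_\kappa(\mu)\coloneqq\frac{\mu}{\sqrt{\mu^2+\kappa^2}}
=\frac1\pi\int_0^\infty\Big(\frac1{\mu+\ii\lambda}+\frac1{\mu-\ii\lambda}\Big)\dd y,
\qquad\lambda\coloneqq\sqrt{\kappa^2+y^2}.
\]
By the resolvent identity and Lemma~\ref{relbound}, $\|(L\pm\ii\lambda)^{-1}-(D\pm\ii\lambda)^{-1}\|\leq C\lambda^{-3/2}$. Hence $\|h_\kappa(L)-h_\kappa(D)\|\leq C\kappa^{-1/2}$. By \eqref{Wprime}, the trace norm of $LW'$ is at most $\sum_kq^{|k|}(|k|+\|w\|)\|w\|\leq C$. Since $h_\kappa(0)=0$ and $h_\kappa$ has Lipschitz constant $1/\kappa$, Lemma~\ref{quadlemma} yields
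\[
I[h_\kappa]=\frac12\Big(\sum_k\sigma_k\Big)\sum_n|h_\kappa(n)|\big(|\hat u_n|^2+|\hat v_n|^2\big)+O(\kappa^{-1/2}).
\]
Conservation of $I[h_\kappa]$ now gives, for all $t$,
\[
\sum_{|n|\geq\kappa}\big(|\hat u_n(t)|^2+|\hat v_n(t)|^2\big)
\leq\sqrt2\sum_n|h_\kappa(n)|\big(|\hat u_n(0)|^2+|\hat v_n(0)|^2\big)+C\kappa^{-1/2}.
\]
As $\kappa\to\infty$, the right-hand side tends to zero uniformly on any precompact set of data. Together with A, this proves C.\qed

\section{Periodic breathers}\label{breathersec}

The following solutions grow out of a constant state and return to it, like the Akhmediev and Peregrine breathers of the nonlinear Schr\"odinger equation \cite{AK,Peregrine}. They are trigonometric in $x$, so they are not among the elliptic multi-solitons of \cite{BLL0,BLL2}. The proof uses the Hirota substitution of \cite{BLL2}. We write $\ch\coloneqq\cosh(\delta/2)$ and $\sh\coloneqq\sinh(\delta/2)$.

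\begin{proposition}[Breather solutions of the periodic ncILW equation]\label{breatherprop}
Let $\sh/\ch\leq m<\ch/\sh$, and set
\[
\alpha\coloneqq1-\frac{m\sh}{\ch},\qquad\gamma\coloneqq\frac{m\ch}{\sh}-1,\qquad
\eta\coloneqq\sqrt{\alpha\gamma},\qquad X_0\coloneqq\sqrt{\ch^2+\sh^2/\alpha}.
\]
Let $g(t)\coloneqq X_0(\cosh\eta t+\ii\alpha\eta^{-1}\sinh\eta t)$, where $\eta^{-1}\sinh\eta t$ means $t$ if $\eta=0$. Then
\begin{equation}\label{breather}
u(x,t)=\frac m2+2\im\frac{\sin(x-\ii\delta/2)}{g(t)+\cos(x-\ii\delta/2)},\qquad v(x,t)=u(-x,t)
\end{equation}
is a smooth solution of \eqref{ncilw}. It converges in $C^\infty$ to $(m/2,m/2)$ as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
Let $F(z,t)\coloneqq g(t)+\cos(z-\ii\delta/2)$. For $0\leq\im z\leq\delta$ we have $\re F\geq X_0-\ch>0$, so the boundary values of $\log F$ form a pair $\varphi\in\cH^\infty$. Formula \eqref{breather} says that $w=(-m/2,m/2)+D(\varphi-\bar\varphi)$. Since $\bar\varphi\in\cN_1$, we have $V=2D^2\varphi$. Thus \eqref{weq} holds if
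\[
\ii(\varphi-\bar\varphi)_t+w^2+D^2(\varphi+\bar\varphi)=m^2/4
\]
in both components. The reflection $x\mapsto-x$ interchanges the components, so it suffices to check the first.

Write $F(x,t)=\sum_kF_ke^{\ii kx}$, where $F_0=g$ and $F_{\pm1}=\frac12e^{\pm\delta/2}$. After multiplication by $|F|^2$, the equation becomes
\[
\sum_{k,l}\Big(\ii\big(\dot F_k\overline{F_l}-F_k\overline{\dot F_l}\big)+(k+l)(k+l-m)F_k\overline{F_l}\Big)e^{\ii(k-l)x}=0 .
\]
The modes $e^{\pm2\ii x}$ vanish identically. With $g=X+\ii Y$, the modes $e^{\pm\ii x}$ and the constant mode give
\[
\dot Y=\alpha X,\qquad\dot X=\gamma Y,\qquad
X\dot Y-\dot XY=\cosh\delta-\frac m2\sinh\delta=\alpha\ch^2+\sh^2 .
\]
The stated function $g$ satisfies these equations. The convergence follows from $|g(t)|\to\infty$.
\end{proof}

\begin{corollary}[Sharpness of the $L^2$ bound]
The smallest constant $c^*_\delta$ that can replace $c_\delta$ in \eqref{mainbound} satisfies
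\[
\frac{2\sinh(\delta/2)}{\cosh^2(\delta/2)}\leq c^*_\delta\leq c_\delta .
\]
In particular, $c^*_\delta\sim c_\delta\sim4e^{-\delta/2}$ as $\delta\to\infty$.
\end{corollary}

\begin{proof}
For $m=\sh/\ch$ we have $g(t)=\ch^2+\ii t$. Define $r\in(0,e^{-\delta/2})$ by $r+1/r=2\ch^2$, so that $r\geq1/(2\ch^2)$. Then
\[
2rF(x,0)=(1+re^{\delta/2}e^{\ii x})(1+re^{-\delta/2}e^{-\ii x}),
\]
which gives $\hat u_{\pm1}(0)=\hat v_{\pm1}(0)=-2r\sh$. Hence $N(0)\geq4r\sh\geq2\sh/\ch^2$, while $N(t)\to0$ as $t\to\infty$.
\end{proof}

\begin{remark}
Time translates of \eqref{breather} show that no estimate of the form $N(t)\leq CN(0)$ holds. These solutions are not almost periodic in time, whereas all real $L^2$ solutions of the periodic BO equation are \cite{GK}.
\end{remark}

\section{Solution of the initial value problem}\label{ivpsec}

Let $\cX$ be the Hilbert space of Laurent series
\[
f(\nu)=\sum_{m\in\Z}f_m\nu^m,\qquad f_m\in\cH,\qquad
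\|f\|_\cX^2\coloneqq\sum_mq^{-2|m|}\|f_m\|^2<\infty .
\]
This is the $\cH$-valued Hardy space of the annulus $q<|\nu|<1/q$. Its norm is equivalent to the $L^2$ norm on the two boundary circles, and $f\mapsto f(1)$ is bounded. Let $\cY$ be the space of $\cH$-valued $L^2$ functions on the circle $|\xi|=1$.

Given real initial data in $L^2\times L^2$, let $L_0(\nu)$ and $\ell_0$ be the corresponding operator \eqref{LP} and functional \eqref{nu1}. By Lemma~\ref{relbound}, $L_0(\nu)$ is a bounded perturbation of a self-adjoint operator. Hence
\[
\Sigma_t(\xi)\coloneqq S\exp\big(-\ii t(2L_0(q\xi)+1)\big),\qquad|\xi|=1,
\]
is a bounded operator on $\cH$ which depends continuously on $\xi$. We define an operator $\cA(z,t):\cX\to\cY$ and a vector $r(z,t)\in\cY$ by
\begin{equation}\label{Adef}
\begin{split}
(\cA(z,t)f)(\xi)&\coloneqq e^{\ii z}f(\xi/q)-\Sigma_t(\xi)f(q\xi),\\
r(z,t)(\xi)&\coloneqq\frac{e^{\ii z}e_0}{\xi/q-1}-\frac{\Sigma_t(\xi)e_0}{q\xi-1}.
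\end{split}
\end{equation}

\begin{theorem}[Explicit formula for the periodic ncILW equation]\label{formulath}
\hfill
\begin{roster}
\item Let $(u,v)$ be a smooth real periodic solution of \eqref{ncilw}. For all $t\in\R$ and $-\delta<\im z<0$, the operator $\cA(z,t)$ is invertible. Define
\begin{equation}\label{formula}
\begin{split}
\Psi(z,t)&\coloneqq\ell_0\Big(\big(\cA(z,t)^{-1}r(z,t)\big)(1)\Big),\\
\Phi(z,t)&\coloneqq\Psi(z,t)-\int_0^{2\pi}\Psi(z+x,t)\frac{\dd x}{2\pi}.
\end{split}
\end{equation}
Then $\Phi$ is analytic in $z$, and
\begin{equation}\label{recover}
\begin{split}
u(x,t)&=\hat u_0+2\re\Phi(x-\ii0,t),\\
v(x,t)&=\hat v_0-2\re\Phi(x-\ii\delta+\ii0,t).
\end{split}
\end{equation}
\item For every $t_0>0$, the map from smooth data to solutions extends uniquely to a continuous map from real $L^2\times L^2$ to $C([-t_0,t_0];L^2\times L^2)$. The resulting global solutions satisfy \eqref{ncilw} in the sense of distributions, obey \eqref{mainbound}, and have precompact orbits. All assertions of part A hold for them, with boundary values taken in $L^2$.
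\end{roster}
\end{theorem}

\begin{remark}
Formally, as $\delta\to\infty$, the operator $L_0(q\xi)$ restricted to nonnegative frequencies becomes the BO Lax operator, $\Sigma_t$ becomes independent of $\xi$, and $\cA^{-1}r$ becomes $\sum_{n\geq1}e^{-\ii nz}\Sigma_t^ne_0$. Then \eqref{formula} reduces to G\'erard's formula on the circle \cite{Gerard}.
\end{remark}

\subsection{Proof of Theorem \ref{formulath}A}
We first treat $t=0$, where $\cA$ does not depend on the data.

\begin{lemma}\label{freelemma}
For $-\delta<\im z<0$, the operator $\cA(z,0)$ is invertible, and $g\coloneqq\cA(z,0)^{-1}r(z,0)$ satisfies
\[
g(1)=\sum_{n\neq0}\tau_ne^{-\ii nz}e_n .
\]
\end{lemma}

\begin{proof}
The coefficient of $\xi^m$ in $\cA(z,0)g$ is $(e^{\ii z}q^{-m}-q^mS)g_m$. We factor this as
\[
e^{\ii z}q^{-m}-q^mS=
\begin{cases}
e^{\ii z}q^{-m}(1-e^{-\ii z}q^{2m}S),&m\geq0,\\
-q^mS(1-e^{\ii z}q^{-2m}S^{-1}),&m<0.
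\end{cases}
\]
Since $1<|e^{\ii z}|<1/q$, the brackets are inverted by Neumann series, uniformly in $m$. So the $m$th block has an inverse of norm $O(q^{|m|})$, and $\cA(z,0)$ is invertible.

The coefficient of $\xi^m$ in $r(z,0)$ is $q^mSe_0$ for $m\geq0$ and $e^{\ii z}q^{-m}e_0$ for $m<0$. Hence
\[
g_m=\sum_{n\geq1}q^{2mn}e^{-\ii nz}e_n\quad(m\geq0),\qquad
g_m=-\sum_{n\leq-1}q^{2mn}e^{-\ii nz}e_n\quad(m<0).
\]
Summing the geometric series in $m$ gives $g(1)$.
\end{proof}

\begin{lemma}\label{shiftlemma}
For $|\xi|=1$, we have $U(t,\xi/q)\Sigma_t(\xi)=SU(t,q\xi)$. Moreover,
\begin{equation}\label{U1}
U(t,1)e_0=e_0,\qquad\ell_t(U(t,1)f)=\ell_0(f),\quad f\in\cH,
\end{equation}
where $\ell_t$ is the functional $\ell$ at time $t$.
\end{lemma}

\begin{proof}
Let $Z(t)\coloneqq SU(t,q\xi)\exp(\ii t(2L_0(q\xi)+1))$. On $\cH^\infty$, equation \eqref{intertwine} and Theorem~\ref{laxth}C give
\[
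Z_t=S\big(P(q\xi)+\ii(2L(q\xi)+1)\big)S^{-1}Z=P(\xi/q)Z .
\]
Since $Z(0)=S$, uniqueness implies $Z(t)=U(t,\xi/q)S$. This is the first claim. The identity $U(t,1)e_0=e_0$ follows from $P(1)e_0=0$. The last identity then follows from \eqref{nu1} by taking the residue of \eqref{intertwine} at $\nu=1$.
\end{proof}

The operators $U(t,\nu)^{\pm1}$ are analytic for $q^2<|\nu|<q^{-2}$. So multiplication by $U(t,\nu)$ is an automorphism of $\cX$, and multiplication by $U(t,\xi/q)$ is an automorphism of $\cY$. By Lemma~\ref{shiftlemma},
\begin{equation}\label{factorization}
U(t,\xi/q)\,(\cA(z,t)f)(\xi)=\big(\cA(z,0)[U(t,\cdot)f]\big)(\xi).
\end{equation}
Lemma~\ref{freelemma} now shows that $\cA(z,t)$ is invertible.

The first formula in \eqref{Adef} and the identity \eqref{factorization} involve only boundary values. They therefore apply also to $p(\nu)\coloneqq e_0/(\nu-1)$, and in this sense $r(z,t)=\cA(z,t)p$. Let $f\coloneqq\cA(z,t)^{-1}r(z,t)\in\cX$. Then $\cA(z,t)(p-f)=0$. We have
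\[
U(t,\nu)(p-f)=p-g,\qquad
g(\nu)\coloneqq U(t,\nu)f(\nu)-\frac{U(t,\nu)e_0-e_0}{\nu-1},
\]
and $g\in\cX$ by \eqref{U1}. By \eqref{factorization}, $\cA(z,0)(p-g)=0$, so $g$ is the function in Lemma~\ref{freelemma}. We evaluate at $\nu=1$ and apply $\ell_t$. Using \eqref{U1} and $\ell_t(e_{-n})=\hat u_n+q^{-n}\hat v_n$, we obtain
\[
\sum_{n\neq0}\tau_{-n}(\hat u_n+q^{-n}\hat v_n)e^{\ii nz}=\Psi(z,t)-\ell_t\big(\partial_\nu U(t,1)e_0\big).
\]
The last term does not depend on $z$, and the left-hand side has mean zero. Hence
\begin{equation}\label{Phiseries}
\Phi(z,t)=\sum_{n\neq0}\tau_{-n}\big(\hat u_n(t)+q^{-n}\hat v_n(t)\big)e^{\ii nz}.
\end{equation}

For $n\neq0$, the $n$th Fourier coefficient of $2\re\Phi(x-\ii0,t)$ is
\[
\tau_{-n}(\hat u_n+q^{-n}\hat v_n)+\tau_n(\hat u_n+q^n\hat v_n)=\hat u_n,
\]
and that of $2\re\Phi(x-\ii\delta+\ii0,t)$ is
\[
q^{-n}\tau_{-n}(\hat u_n+q^{-n}\hat v_n)+q^n\tau_n(\hat u_n+q^n\hat v_n)=-\hat v_n .
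\]
This proves \eqref{recover}.\qed

\subsection{Proof of Theorem \ref{formulath}B}
Let $w^{(j)}$ be smooth solutions whose initial data converge in $L^2\times L^2$. By Theorem~\ref{boundth}C they take values in a fixed compact set, and by \eqref{weq} their time derivatives are bounded in $H^{-2}$. On a compact subset of $L^2$, the $L^2$ and $H^{-2}$ metrics are uniformly equivalent. The Arzel\`a--Ascoli theorem thus shows that the sequence is precompact in $C([-t_0,t_0];L^2\times L^2)$. We use the explicit formula to identify its limit points.

Fix $z$ and $t$. Objects with index $j$ refer to $w^{(j)}$, and those without refer to the limiting data. By Lemma~\ref{relbound}, $L^{(j)}_0(-1)\to L_0(-1)$ in the norm resolvent sense, so the unitary groups converge strongly. The bounded operators $L_0^{(j)}(q\xi)-L_0^{(j)}(-1)$ converge in norm, uniformly in $\xi$. The Dyson series then shows that the $\Sigma_t^{(j)}(\xi)$ are uniformly bounded and converge strongly to $\Sigma_t(\xi)$, and likewise for the adjoints. By dominated convergence, $\cA_j\to\cA$ and $\cA_j^*\to\cA^*$ strongly, and $r_j\to r$.

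By \eqref{factorization}, \eqref{Ubound}, and \eqref{mainbound}, the inverses $\cA_j^{-1}$ are uniformly bounded. So $\cA$ and $\cA^*$ are bounded below, and $\cA$ is invertible. Moreover,
\[
\cA_j^{-1}r_j-\cA^{-1}r=\cA_j^{-1}(r_j-\cA_j\cA^{-1}r)\to0,
\]
so $\Psi_j(z,t)\to\Psi(z,t)$.

For each $j$, the difference between $\Psi_j$ and the series in \eqref{Phiseries} is independent of $z$. The series is continuous with respect to $w(t)\in L^2\times L^2$. Hence every limit point of $w^{(j)}$ satisfies \eqref{Phiseries} and \eqref{recover}, with $\Phi$ computed from the limiting data. The whole sequence therefore converges, and its limit depends only on the limiting data. This defines the extension, and a diagonal argument shows that it is continuous. The equation, the bound \eqref{mainbound}, and the confinement to a compact set independent of $t$ all pass to the limit.\qed

\appendix

\section{Local solutions and propagators}\label{app}

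\begin{proposition}[Local existence]\label{localprop}
For smooth real periodic data, \eqref{ncilw} has a unique maximal smooth solution. If its $H^2$ norm is bounded, then it is global.
\end{proposition}

\begin{proof}
The classical energy method for BO and ILW \cite{ABFS} applies. By \eqref{TT}, the linear part of \eqref{weq} is a Fourier multiplier which differs from the skew-adjoint operator $\operatorname{diag}(\ii D|D|,-\ii D|D|)$ by a bounded one. The usual estimate for the Burgers nonlinearity gives
\[
\Big|\frac{\dd}{\dd t}\|w\|_{H^k}^2\Big|\leq C_k(1+\|w_x\|_{L^\infty})\|w\|_{H^k}^2,\qquad k=0,1,2,\dots,
\]
both for solutions and for Galerkin approximations. Compactness yields a smooth solution on a time interval depending only on $\|w(0)\|_{H^2}$. Uniqueness follows from the $L^2$ energy estimate for the difference of two solutions.
\end{proof}

\begin{lemma}\label{relbound}
Let $w\in L^2\times L^2$ be real. For $\nu=-1$ and $\lambda\geq1$,
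\[
\|W(D\pm\ii\lambda)^{-1}\|\leq C\lambda^{-1/2}\|w\|,
\]
and $L(-1)$ is self-adjoint on $\cH^1$ with compact resolvent. The operators
\[
L(\nu)-L(-1)=(\Pi_\nu-\Pi_{-1})w,\qquad P(\nu)-P(-1)=2\ii D(\Pi_\nu-\Pi_{-1})w
\]
map $\cH$ to every $\cH^k$ with norm at most $C_k\|w\|$. This holds locally uniformly for $\nu\in\Omega$ and $\nu\in\Omega\cup\{1\}$, respectively, and the dependence on $\nu$ is analytic.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\|(D\pm\ii\lambda)^{-1}f\|_{L^\infty}\leq\Big(\sum_n\frac1{n^2+\lambda^2}\Big)^{1/2}\|f\|\leq C\lambda^{-1/2}\|f\|.
\]
This gives the first bound, and the Kato--Rellich theorem gives self-adjointness. The resolvent is compact because $\cH^1$ embeds compactly in $\cH$. The remaining claims hold because the Fourier coefficients of $wf$ are bounded by $\|w\|\|f\|$ and the symbol of $\Pi_\nu-\Pi_{-1}$ decays exponentially.
\end{proof}

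\begin{proposition}[Properties of the propagator]\label{Uprop}
Let $w$ be a smooth real solution on an open interval containing $0$, and let $\nu\in\Omega\cup\{1\}$. For $f(0)\in\cH^\infty$, the equation $f_t=P(\nu)f$ has a unique smooth solution $f(t)=U(t,\nu)f(0)$. The operators $U(t,\nu)^{\pm1}$ are bounded on every $\cH^k$ and analytic in $\nu$. Locally uniformly in $\nu$,
\begin{equation}\label{Ubound}
\|U(t,\nu)^{\pm1}\|_{\cH\to\cH}\leq\exp\Big(C\Big|\int_0^t\|w(t')\|\,\dd t'\Big|\Big).
\end{equation}
For $\nu\in\Omega$, the Lax operators at times $t$ and $0$ are related on $\cH^1$ by
\begin{equation}\label{intertwine}
L(\nu)U(t,\nu)=U(t,\nu)L_0(\nu).
\end{equation}
For real $\nu\in\Omega$, the operator $U(t,\nu)$ preserves $\langle\cdot,\cdot\rangle_\nu$.
\end{proposition}

\begin{proof}
For $\nu=-1$, the operator $P$ is skew-symmetric for the Hilbert product, and $[D^k,P]=\ii(2D[D^k,W]-[D^k,V])$ is bounded from $\cH^k$ to $\cH$. Hence, on compact time intervals, solutions and Galerkin approximations conserve $\|f\|$ and satisfy $|\frac{\dd}{\dd t}\|f\|_{H^k}^2|\leq C_k\|f\|_{H^k}^2$. This gives existence, uniqueness, and the $\cH^k$ bounds in both time directions and from any initial time. In particular, $U(t,-1)$ is unitary.

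For general $\nu$, Lemma~\ref{relbound} shows that $P(\nu)-P(-1)$ is bounded on each $\cH^k$ and analytic in $\nu$. The Dyson series then gives $U(t,\nu)^{\pm1}$, their analyticity, and \eqref{Ubound}, and Gr\"onwall's inequality gives uniqueness. By Theorem~\ref{laxth}A, $Lf$ solves the linear equation whenever $f$ does, which implies \eqref{intertwine}. The last claim follows from Theorem~\ref{laxth}B.
\end{proof}

\end{document}
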